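\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Small and Large Quasi-Kernels by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{quasi-kernel} of a digraph is an independent set $Q$ such that each vertex
is at distance at most two from $Q$. Rutschmann recently proved that every $n$-vertex
digraph has a quasi-kernel with $|N^+[Q]| \ge 0.2917\,(n/\ln n)^{2/3}$, and that every
source-free one has a quasi-kernel with $|Q| \le n - \frac{1}{51}(n/\ln n)^{2/3}$.
We give a short proof of both bounds, with a smaller power of the logarithm.

The proof rests on one observation: deleting the closed out-neighborhood of a suitable
quasi-kernel at least halves the number of non-empty quasi-kernels.
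\end{abstract}

\section{Introduction}

Our digraphs are finite and loopless, and may have pairs of opposite edges.
We write $N^+[S]$ for the set consisting of $S$ and all out-neighbors of its vertices,
and say that $S$ \emph{dominates} every vertex and every subset of $N^+[S]$.
An independent set $Q$ of a digraph $D$ is a \emph{quasi-kernel} if $N^+[N^+[Q]] = V(D)$.
Quasi-kernels always exist, by a theorem of Chv\'atal and Lov\'asz~\cite{CL}.
Two conjectures ask how good they can be. The first dates from 1976 and concerns
\emph{source-free} digraphs, in which each vertex has an in-neighbor.

\begin{conjecture}[Small Quasi-Kernel Conjecture, Erd\H{o}s and Sz\'ekely~\cite{ES}]
In a source-free digraph on $n$ vertices, some quasi-kernel has at most $n/2$ vertices.
\end{conjecture}

\begin{conjecture}[Large Quasi-Kernel Conjecture, Spiro~\cite{Spiro1}]
In a digraph on $n$ vertices, some quasi-kernel dominates at least $n/2$ vertices.
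\end{conjecture}

Spiro~\cite{Spiro1} derives the second conjecture from the first, and Ai, Gutin, Liu and
Meng~\cite{AGLM}, building on Ai, Liu and Peng~\cite{ALP}, prove the converse.
The survey~\cite{survey} collects results for special classes of digraphs.

For general digraphs, Rutschmann~\cite{R} is the first to pass the exponent $1/2$.
His main theorem states that, for $n \ge 2$, every $n$-vertex digraph has a quasi-kernel with
\begin{equation}\label{eq:large}
    |N^+[Q]| \ge 0.2917\,(n/\ln n)^{2/3}.
\end{equation}
Through a general reduction, he deduces that every source-free $n$-vertex digraph has a
quasi-kernel with
\begin{equation}\label{eq:small}
    |Q| \le n - \tfrac{1}{51}\,(n/\ln n)^{2/3}.
\end{equation}
He proves~\eqref{eq:large} by playing two recurrences against each other, one for the number
of vertices that lie in quasi-kernels and one for the degrees among those vertices.
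Spiro~\cite{Spiro2} streamlines this argument and obtains the bounds $n^{2/3}/64$ and
$n - n^{3/4}/768$. His proof, the simplest we know of, builds a square array of maximal
quasi-kernels by two nested deletion processes, double counts edges into the array, and then
iterates the resulting estimate. Wang and Chen~\cite{WC} reach $\Omega(n^{3/4})$ and
$n - \Omega(n^{4/5})$ by a considerably longer enumeration of deletion sequences.

\paragraph{Our contribution}
We give a simpler proof of~\eqref{eq:large} and~\eqref{eq:small}. Throughout, $n \ge 1$ and
\[
    t = \bigl(n \log_2 (n+1)\bigr)^{1/3}.
\]

\begin{theorem}[Large quasi-kernels]\label{thm:large}
Every $n$-vertex digraph has a quasi-kernel $Q$ with
\[
    |N^+[Q]| \ge \frac{n}{3t} = \frac{n^{2/3}}{3\log_2^{1/3}(n+1)}.
\]
\end{theorem}

This follows by averaging from a covering statement, a form of the problem that also
appears in~\cite{Spiro2,WC}.

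\begin{theorem}\label{thm:cover}
Every $n$-vertex digraph has a family of at most $3t$ quasi-kernels such that each vertex is
dominated by one of them.
\end{theorem}

The same family yields a small quasi-kernel, so we do not need the general reduction of~\cite{R}.

\begin{theorem}[Small quasi-kernels]\label{thm:small}
Every source-free $n$-vertex digraph has a quasi-kernel of size at most $n - \frac{n}{6t}$.
\end{theorem}

Theorems~\ref{thm:large} and~\ref{thm:small} give~\eqref{eq:large} and~\eqref{eq:small} for all
$n \ge 2$, constants included (Section~\ref{sec:constants}). They are asymptotically weaker
than the bounds in~\cite{Spiro2,WC}; what we offer is the proof.

The new ingredient is Lemma~\ref{lem:halving}, which halves the number of quasi-kernels in one
deletion. It is the classical halving argument for dominating sets in tournaments
(see Erd\H{o}s~\cite{E}), applied to quasi-kernels in place of vertices.
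The closest earlier statements we know are due to Wang and
Chen~\cite[Lemmas~2.3 and~4.1]{WC}: deletions never increase the number of maximal
quasi-kernels, and a suitable long sequence of deletions makes this number small.
With the halving lemma, a single deletion sequence suffices. We count no edges, use no
maximal quasi-kernels, and never ask which vertices lie in a quasi-kernel.

\section{Preliminaries}

\paragraph{CL steps}
Following~\cite{R}, a \emph{CL step} at an independent set $S$ of $D$ replaces $D$ by
$D - N^+[S]$. The two lemmas below are the construction of Chv\'atal and Lov\'asz~\cite{CL},
in the form used in~\cite{R,Spiro2}. We include their proofs.

\begin{lemma}\label{lem:lift}
Let $S$ be independent in $D$, and let $P$ be a quasi-kernel of $D - N^+[S]$. Then the
\emph{lift} $K = P \cup (S \setminus N^+_D[P])$ is a quasi-kernel of $D$. It dominates $S$,
and $K \setminus S = P$.
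\end{lemma}
\begin{proof}
As $P$ avoids $N^+[S]$, we have $K \setminus S = P$, and no edge goes from $S$ to $P$.
No edge goes from $P$ to $S \setminus N^+_D[P]$ either, so $K$ is independent.
Each vertex of $S$ lies in $K$ or is dominated by $P$. Thus $K$ dominates $S$ and reaches
$N^+[S]$ within two edges. All other vertices are reached from $P$ within two edges.
\end{proof}

The empty set is a quasi-kernel of the empty digraph, so induction with $|S| = 1$ shows that
every digraph has a quasi-kernel. From now on, every CL step is taken at a quasi-kernel of
the current digraph.

\begin{lemma}\label{lem:chain}
Starting from $D$, take successive CL steps at $Q_1, \dots, Q_k$, where $k \ge 1$. Then some
quasi-kernel of $D$ contains $Q_k$ and dominates $Q_1 \cup \dots \cup Q_k$.
\end{lemma}
\begin{proof}
Lift $Q_k$ through the steps at $Q_{k-1}, \dots, Q_1$, in this order. Lifting only adds
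vertices, and after the lift through the step at $Q_i$ the set dominates $Q_i$.
\end{proof}

\section{Large Quasi-Kernel Conjecture}

Our plan for Theorem~\ref{thm:cover} is to empty the digraph in few CL steps. We first show
that this is easy when there are few quasi-kernels. Let $q(D)$ denote the number of non-empty
quasi-kernels of $D$.

\begin{lemma}[Halving]\label{lem:halving}
Every non-empty digraph $D$ has a quasi-kernel $Q$ with
\[
    q(D - N^+[Q]) \le \tfrac12\,(q(D) - 1).
\]
Consequently, $D$ can be emptied in at most $\log_2 (q(D) + 1)$ CL steps.
\end{lemma}
\begin{proof}
For quasi-kernels $K$ and $Q$ of $D$, say that $K$ \emph{beats} $Q$ if $K$ dominates $Q$ but
$Q$ does not dominate $K$. This relation is asymmetric, so it holds for at most
$\binom{q(D)}{2}$ pairs. Hence some $Q$ is beaten by at most $\frac12 (q(D)-1)$ quasi-kernels.

Let $P$ be a non-empty quasi-kernel of $D - N^+[Q]$, and let $K$ be its lift. By
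Lemma~\ref{lem:lift}, $K$ dominates $Q$. But $Q$ does not dominate $K$, since it dominates no
vertex of $P \subseteq K$. So $K$ beats $Q$. As $P = K \setminus Q$, different sets $P$ have
different lifts, and the inequality follows.

A CL step at $Q$ therefore at least halves the positive integer $q + 1$. We can repeat this
as long as a vertex remains, which proves the last claim.
\end{proof}

A digraph whose quasi-kernels are all small has few of them, and two greedy phases take us
to such a digraph.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $D$ have $n$ vertices. We empty $D$ in three phases of at most $t$ CL steps each.
\begin{enumerate}
\item \emph{While the current digraph has a quasi-kernel that dominates more than $n/t$ of its
vertices, step at it.} Each step deletes more than $n/t$ vertices, so there are at most $t$
steps. Call the remaining digraph $H$.

\item \emph{While the current digraph has a quasi-kernel of size more than $n/t^2$, step at it.}
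The quasi-kernels used in this phase are disjoint, and by Lemma~\ref{lem:chain} a single
quasi-kernel of $H$ dominates them all. Since the first phase stopped at $H$, their total size
is at most $n/t$. So there are at most $t$ steps. Call the remaining digraph $F$.

\item \emph{Empty $F$ by Lemma~\ref{lem:halving}.} Every quasi-kernel of $F$ has size at most
$s = \lfloor n/t^2 \rfloor$. An $n$-element set has at most $(n+1)^s$ subsets of size at most
$s$, the empty set included. Hence
\[
    q(F) + 1 \le (n+1)^{n/t^2} = 2^t,
\]
and there are at most $t$ steps.
\end{enumerate}
By Lemma~\ref{lem:chain}, each of the at most $3t$ sets at which we stepped is contained in a
quasi-kernel of $D$. That quasi-kernel dominates every vertex deleted in the step, and each
vertex of $D$ is deleted in some step.
\end{proof}

One of these quasi-kernels dominates at least $n/(3t)$ vertices. This proves
Theorem~\ref{thm:large}.

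\section{From Covers to Small Quasi-Kernels}

To prove Theorem~\ref{thm:small}, we discard redundant vertices from one member of the cover.
Pruning of this kind is used in~\cite{KLS,ALP,R,AGLM}, and Spiro~\cite{Spiro2} combines it with
covers. The following version is all we need.

\begin{lemma}\label{lem:prune}
Let $Q$ be a quasi-kernel of an $n$-vertex digraph, and let $W$ be the set of vertices with an
in-neighbor in $N^+[Q]$. Then $Q$ contains a quasi-kernel of size at most $n - |W|/2$.
\end{lemma}
\begin{proof}
For each vertex $u \notin Q$, choose a vertex of $Q$ whose distance to $u$ is smallest. The
chosen vertices form a set $R \subseteq Q$ with $|R| \le n - |Q|$. This set dominates
$N^+[Q] \setminus Q$, and reaches every vertex outside $Q$ within two edges. It also reaches
every vertex of $Q \cap W$ within two edges: since $Q$ is independent, such a vertex has an
in-neighbor in $N^+[Q] \setminus Q$. Thus $Q' = R \cup (Q \setminus W)$ is a quasi-kernel.
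Adding the inequalities
\[
    |Q'| \le |Q| \qquad\text{and}\qquad |Q'| \le (n - |Q|) + (n - |W|)
\]
gives $2|Q'| \le 2n - |W|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Each vertex has an in-neighbor, which is dominated by one of the at most $3t$ quasi-kernels
from Theorem~\ref{thm:cover}. So one of these quasi-kernels has $|W| \ge n/(3t)$. Apply
Lemma~\ref{lem:prune} to it.
\end{proof}

\subsection{Recovering the Constants in \eqref{eq:large} and \eqref{eq:small}}
\label{sec:constants}

For $n \ge 4$ we have $\ln^2 n \ge \frac43 \ln n \ge \ln(n+1)$, and therefore
\[
    \frac{n}{3t} = \frac{(\ln 2)^{1/3}}{3} \cdot \frac{n^{2/3}}{\ln^{1/3}(n+1)}
    \ge 0.294\,(n/\ln n)^{2/3}.
\]
As $0.294 > 0.2917$ and $0.294/2 > 1/51$, Theorems~\ref{thm:large} and~\ref{thm:small}
imply~\eqref{eq:large} and~\eqref{eq:small}. For $n \in \{2,3\}$ we have
$0.2917\,(n/\ln n)^{2/3} < 1$, and any quasi-kernel will do: it dominates at least one vertex,
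and in a source-free digraph it omits at least one vertex, because there is an edge.

\begin{thebibliography}{99}

\bibitem{AGLM}
J.~Ai, G.~Gutin, X.~Liu and X.~Meng.
Small and large quasi-kernels: a weighted transfer theorem.
arXiv:2610.23487, 2026.

\bibitem{ALP}
J.~Ai, X.~Liu and F.~Peng.
A variable version of the quasi-kernel conjecture.
\emph{Electron. J. Combin.} 32(2):P2.53, 2025.

\bibitem{CL}
V.~Chv\'atal and L.~Lov\'asz.
Every directed graph has a semi-kernel.
In \emph{Hypergraph Seminar}, Lecture Notes in Math. 411, page 175. Springer, 1974.

\bibitem{E}
P.~Erd\H{o}s.
On a problem in graph theory.
\emph{Math. Gazette} 47:220--223, 1963.

\bibitem{survey}
P.~L.~Erd\H{o}s, E.~Gy\H{o}ri, T.~R.~Mezei, N.~Salia and M.~Tyomkyn.
On the small quasi-kernel conjecture.
arXiv:2307.04112, 2023.

\bibitem{ES}
P.~L.~Erd\H{o}s and L.~A.~Sz\'ekely.
Two conjectures on quasi-kernels.
In \emph{Fete of Combinatorics and Computer Science}, Bolyai Soc. Math. Stud. 20,
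pages 357--358. Springer, 2010.

\bibitem{KLS}
A.~V.~Kostochka, R.~Luo and S.~Shan.
Towards the small quasi-kernel conjecture.
\emph{Electron. J. Combin.} 29(3):P3.49, 2022.

\bibitem{R}
D.~Rutschmann.
Small and large quasi-kernels in general digraphs.
arXiv:2610.29659, 2026.

\bibitem{Spiro1}
S.~Spiro.
Generalized quasikernels in digraphs.
\emph{European J. Combin.} 133:104307, 2026.

\bibitem{Spiro2}
S.~Spiro.
Equivalence of small and large quasi-kernels.
arXiv:2611.22881, 2026.

\bibitem{WC}
X.~Wang and B.~Chen.
A step toward large and small quasi-kernel conjectures.
arXiv:2612.16059, 2026.

\end{thebibliography}

\end{document}
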